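\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\I}[1]{\mathbf 1_{[#1]}}
\newcommand{\rM}{\mathrm M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\bt}{\mathbf t}
\newcommand{\wo}{w^\circ}
\newcommand{\bs}{\bar\sigma}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}
\newcommand{\sfl}{\mathsf f}
\newcommand{\convdist}{\stackrel{\mathrm d}{\rightarrow}}

\begin{document}

\title{A sharp criterion for the Airy law of block sizes in random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

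\begin{abstract}
We study the $2$-connected blocks of critical Boltzmann planar maps whose face
degrees have finite variance. There is always a unique giant block. Its size has
map-Airy fluctuations of order $n^{2/3}$, jointly with Fr\'echet limits for the
next largest blocks, if and only if the face degrees have a finite moment of order
$5/2$. In particular, this limit law holds for uniform maps whose face degrees, or
vertex degrees, lie in any given set not contained in $\{1,2\}$.
\end{abstract}

\maketitle

\section{Introduction}

A uniformly random planar map with $n$ edges has one block with about $n/3$ edges,
and no other of comparable size. Building on \citet{brw} and \citet{gw},
\citet{bfss} proved a local limit theorem for the size of this block, in this and
several other families of maps. The fluctuations have order $n^{2/3}$ and follow a
$3/2$-stable, or \emph{map-Airy}, law. \citet{ab} derived the limit law from
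condensation in a Galton--Watson tree, and found the joint limit of the next
largest blocks. He also remarked that the recurrence of this law across families of
maps had been observed case by case, without a general proof.

Since then, \citet{stufler} has recovered the local limit theorem from the tree,
and \citet{fs} and \citet{salvy} have treated maps with a weight per block. There
are Airy laws for quadrangulations \citep{abw} and cubic maps \citep{dnrr}, and
parallel results for graphs \citep{gnr,ksw}. These works start from a substitution
equation for the family at hand and from the asymptotic enumeration of its blocks.
Neither is readily available when faces are weighted by degree, since attaching a
submap to a block changes the degree of a face.

Here we extend the theorem of \citet{ab} to such weights and find the point at
which it fails. For critical face weights of finite variance, Theorem~\ref{main}
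shows that there is always a giant block. The Airy and Fr\'echet limits hold if the
degree of a typical face has a finite moment of order $5/2$. If that moment is
infinite, the second largest block is much larger than $n^{2/3}$. We make no
assumption of parity or of regular variation. The proof does not enumerate
$2$-connected maps. It recognizes each non-giant block as a pattern in the tree of
\citet{bdg}, and thereby reduces the problem to one about local functions of an iid
sequence.

The rest of this section fixes notation. Section~\ref{sec:trees} is deterministic,
and explains how blocks are read from a tree. The theorem is stated and proved in
Section~\ref{sec:random}, which closes with remarks on the method and on what
remains open.

\subsection{Notation for maps and weights}

Maps are finite, connected and planar, and may have loops and multiple edges. The
\emph{size} $|M|$ of $M$ is its number of edges, and $V=V(M)$ is its number of
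vertices. A map is \emph{rooted} by distinguishing a corner. This determines a root
vertex, a root face, and a root edge, which follows the corner along the face. A
map is \emph{separable} if its edges can be split into two nonempty sets such that
exactly one vertex meets both. The \emph{blocks} of $M$ are its maximal
non-separable submaps. They partition the edges; loops and bridges are blocks.

Fix non-negative weights $q=(q_k,k\ge1)$ with $q_k>0$ for some $k\ge3$, and let
$w(M)=\prod_f q_{\deg f}$, the product being over faces. We call $q$
\emph{bipartite} if $q_k=0$ for all odd $k$. In that case all degrees and
perimeters below are understood to be even. Put
\[
\Phi(x,y)=1+\sum_k q_k[z^{-1}](z+y+x/z)^{k-1},\qquad
\Psi(x,y)=\sum_k q_k[z^{0}](z+y+x/z)^{k-1},
\]
and let $(R,S)$ be the least solution in $[0,\infty]^2$ of $R=\Phi(R,S)$,
$S=\Psi(R,S)$. As usual \citep{miermont}, $q$ is \emph{critical} if $R,S$ are
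finite and the Jacobian matrix of $(\Phi,\Psi)$ at $(R,S)$ has spectral radius one.
Write
\[
c=S+2\sqrt R,\qquad \nu_k=q_kc^k .
\]
A critical sequence is \emph{generic} if $\sum_k k^{3/2}\nu_k<\infty$. Our
criterion is the stronger condition
\begin{equation}\label{moment}
\sum_k k^2\nu_k<\infty .
\end{equation}
In a large map, the proportion of faces of degree $k$ has order $k^{-1/2}\nu_k$
(see \eqref{hk}). Thus genericity says that the face degree has finite variance,
and \eqref{moment} says that it has a finite moment of order $5/2$.

The letter $C$ denotes positive constants depending only on $q$, and $a\asymp b$
means $a/C\le b\le Ca$. We write ``whp'' for ``with probability tending to one''.

\section{Planar maps as marked trees}\label{sec:trees}

A \emph{disc} is a rooted map $D$ whose root face is viewed as a boundary. Its
\emph{perimeter} $\ell(D)$ is the degree of that face, and $\wo(D)$ is the product
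of the weights of the other faces. Its \emph{root block} is the block containing
the root edge, and $b(D)$ is the size of this block. The disc is \emph{prime} if
its root vertex has just one corner in the root face. Discs have at least one edge,
except where we explicitly allow the \emph{trivial} disc, which is a single vertex
and has weight one.

To \emph{insert} $D$ in a corner of a map, draw $D$ in that corner and identify its
root vertex with the vertex of the corner. The degree of the face grows by
$\ell(D)$. If $M$ arises in this way from a map with at least one edge, we call the
copy of $D$ a \emph{pendant disc} of $M$. Its complement is then also a pendant
disc.

By the decomposition of \citet{tutte}, if $B$ is a block of $M$ then $M$ is
obtained by inserting a possibly trivial disc in each of the $2|B|$ corners of $B$.
We call these the \emph{corner discs} of $B$, and say that $B$ is
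\emph{$y$-central} if they all have size at most $y$.

\begin{lemma}\label{central}
Let $M$ be a map with $n$ edges.
\begin{enumerate}
\item[(a)] For any block $B$, each pendant disc not containing $B$ lies in a corner
disc of $B$. The prime ones are pairwise nested or edge-disjoint, and taking root
blocks maps them bijectively to the blocks other than $B$.
\item[(b)] If $y<n/3$ and no pendant disc has size in $(y,n-y)$, then $M$ has a
$y$-central block. The pendant discs not containing it are exactly those of size at
most $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A pendant disc is a union of blocks, and its edges are consecutive around its
root vertex. This gives the first claim. Cutting a corner disc at the boundary
corners of its root vertex splits it uniquely into prime discs. A prime pendant
disc not containing $B$ is either one of these pieces, or lies in a corner disc of
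the root block of a piece. The other claims follow by induction.

(b) If there is no pendant disc then $M$ is a block. Otherwise, take a smallest
pendant disc $D$ of size at least $n-y$. It is prime, since otherwise it is the
union of two pendant discs of size at most $y$. Each corner disc of its root block
is either the complement of $D$ or strictly contained in $D$, so has size at most
$y$. The last claim follows from (a) and by taking complements.
\end{proof}

We next recall the bijection of \citet{bdg}, in the unlabelled form of
\citet[Section 2]{cdk}. Take a map with a distinguished vertex, the \emph{point}.
Going clockwise around each face, write $\su$, $\sd$ or $\sfl$ for each step,
according as the distance to the point goes up, goes down or stays flat. Place a
black vertex in each face and colour the original vertices white. Join each black
vertex to the initial vertex of each of its $\sd$ steps, and join two black
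vertices across each flat edge. Erase the point and the original edges.

The result is a \emph{mobile}: a plane tree without white--white edges, in which
each black vertex carries a nonempty cyclic word with as many letters $\su$ as
$\sd$. The letters $\sd$ and $\sfl$ correspond, in cyclic order, to the edges to
white and to black neighbours. The construction is a bijection from pointed maps to
mobiles. Edges correspond to edges, faces of degree $k$ to words of length $k$, and
corners to the \emph{gaps} between consecutive letters. We call the length of its
word the \emph{degree} of a black vertex, and weight mobiles accordingly.

Given a disc $D$, point it at its root vertex, form its mobile, and cut the word of
the root face at the root corner. This linear word of length $\ell(D)$, together
with everything attached to its letters, is the \emph{pattern} of $D$.

\begin{lemma}\label{pattern}
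In a pointed map, consider the pendant copies of $D$ which do not have the point as
a non-root vertex. They correspond bijectively to the occurrences in the mobile of
the pattern of $D$ as a proper factor of the word of a black vertex.
\end{lemma}

\begin{proof}
Insert $D$ in a corner of a pointed map. Old distances to the point are unchanged,
and the new ones are distances to the root vertex of $D$, plus a constant. No step
of $D$ descends from its root vertex. So the mobile changes exactly by the
insertion of the pattern in the corresponding gap. Conversely, deleting an
occurrence leaves a mobile with a distinguished gap, that is, a pointed map with a
distinguished corner. Inserting $D$ there gives a pointed map with the original
mobile, which must be the original map.
\end{proof}

It is convenient to recode mobiles by trees with a single type of node. A
\emph{planted mobile} is a white vertex with an ordered, possibly empty, list of
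branches. Taking the first edge as a marked edge, nonempty planted mobiles
correspond to pointed maps with a marked non-flat edge.

The empty planted mobile is coded by a leaf with mark $\varnothing$. Otherwise,
consider the black vertex at the top of the first branch. Its \emph{cluster} $x$ is
its connected component for the black--black edges, together with the words and
with the letter leading to the white root distinguished. The code has a root node
with mark $x$. Its subtrees are the codes of the planted mobiles at the other
letters $\sd$ of $x$, in contour order, followed by the code of the planted mobile
formed by the remaining branches.

Let $\xi(x)$ be the number of letters $\sd$ in $x$, let $\sigma(x)$ be one more
than its number of black--black edges, and let $w(x)$ be its weight. Set
$\xi(\varnothing)=0$ and $\sigma(\varnothing)=w(\varnothing)=1$. Planted mobiles
are thus in bijection with \emph{marked trees}: plane trees in which a node with
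mark $x$ has $\xi(x)$ children. We give a marked tree $\bt$ the size and weight of
its mobile. If its marks are $x_1,\dots,x_m$, then
\[
|\bt|+1=\sigma(x_1)+\dots+\sigma(x_m),
\]
the map has $m-1$ non-flat edges, and $\bt$ has $V-1$ leaves.

An occurrence of a pattern in a planted mobile is \emph{visible} if its factor
omits the letter leading to the parent of its black vertex. By
Lemma~\ref{pattern}, visible occurrences correspond to the pendant discs that
contain neither the marked edge nor, as a non-root vertex, the point. We call these
discs visible too. Lemma~\ref{central}(a) applies to them, with $B$ the block of
the marked edge.

The visible occurrences in the cluster of a node depend only on the subtree rooted
at that node. Deleting the pattern from this subtree leaves the \emph{context} of
the occurrence: a marked tree $K$ with a distinguished gap in its root cluster. Let
$k(K)$ be the degree of the black vertex holding the gap, and let $\wo(K)$ be the
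weight of the other black vertices. Any disc $D$ can be inserted in any context
$K$. The resulting tree has size $|K|+|D|$ and weight
\begin{equation}\label{factor}
\wo(K)\,q_{k(K)+\ell(D)}\,\wo(D).
\end{equation}

\section{Random maps}\label{sec:random}

Let $\rM_n$ be a random rooted map with $n$ edges, chosen with probability
proportional to $w$. Limits are taken along those $n$ for which some map with $n$
edges and at least two vertices has positive weight. Let
$L_{n,1}\ge L_{n,2}\ge\dots$ be the block sizes of $\rM_n$, followed by zeros.

Let $G_1<G_2<\dots$ be the points of a unit rate Poisson process on $(0,\infty)$,
and set
\[
A=\lim_{u\to\infty}\Big(\sum_{i:\,G_i<u}G_i^{-2/3}-3u^{1/3}\Big).
\]
This compensated sum converges almost surely. It has a map-Airy law:
$\EE e^{-sA}=\exp(2\sqrt\pi\,s^{3/2})$ for $s\ge0$.

\begin{theorem}\label{main}
Let $q$ be critical and generic.
\begin{enumerate}
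\item[(a)] There is $\theta\in(0,1)$ such that $L_{n,1}/n\to\theta$ and
$L_{n,2}/n\to0$ in probability.
\item[(b)] If \eqref{moment} holds, there is $\kappa\in(0,\infty)$ such that for
every fixed $k$,
\[
\frac{(\theta n-L_{n,1},\,L_{n,2},\dots,L_{n,k})}{(\kappa n)^{2/3}}
\convdist \big(A,\,G_1^{-2/3},\dots,G_{k-1}^{-2/3}\big).
\]
\item[(c)] If \eqref{moment} fails, then $L_{n,k}/n^{2/3}\to\infty$ in probability
for every fixed $k$.
\end{enumerate}
\end{theorem}

The constants are given in \eqref{theta} and \eqref{kappa}.

\begin{corollary}\label{sets}
Let $\Omega$ be any set of positive integers not contained in $\{1,2\}$. The
conclusions of Theorem~\ref{main}(a) and (b) hold for a uniform rooted map with $n$
edges and all face degrees in $\Omega$. The same is true with vertex degrees in
place of face degrees.
\end{corollary}

We deduce the theorem from three propositions, which are proved afterwards. In all
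three, $q$ is critical and generic.

\begin{proposition}\label{giant}
There are $\theta\in(0,1)$ and $y_n=o(n)$ such that whp $\rM_n$ has a
$y_n$-central block, and the size of this block divided by $n$ tends to $\theta$ in
probability.
\end{proposition}

\begin{proposition}\label{large}
If \eqref{moment} holds, there is $\kappa\in(0,\infty)$ such that the points
$(n^{-2/3}L_{n,j},j\ge2)$ converge in law, as a point process on $(0,\infty]$, to a
Poisson process whose intensity gives mass $\kappa x^{-3/2}$ to $(x,\infty]$. If
\eqref{moment} fails, then for each $x>0$ the number of these points exceeding $x$
tends to infinity in probability.
\end{proposition}

\begin{proposition}\label{small}
Assume \eqref{moment}, and put
\[
\Delta_{n,\varepsilon}=n^{-2/3}\Big(\sum_{j\ge2}L_{n,j}
\I{L_{n,j}\le\varepsilon n^{2/3}}-(1-\theta)n\Big)+3\kappa\varepsilon^{-1/2}.
\]
Then $\limsup_n\PP\{|\Delta_{n,\varepsilon}|>\eta\}\le C\varepsilon^{1/2}\eta^{-2}$
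for all $\varepsilon,\eta>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (a) and (c) are immediate from Propositions~\ref{giant} and~\ref{large}. For
(b), since the block sizes sum to $n$,
\[
\frac{\theta n-L_{n,1}}{n^{2/3}}
=\Big(\sum_{j\ge2}\frac{L_{n,j}}{n^{2/3}}\I{L_{n,j}>\varepsilon n^{2/3}}
-3\kappa\varepsilon^{-1/2}\Big)+\Delta_{n,\varepsilon}.
\]
The limiting Poisson process has points $(\kappa/G_i)^{2/3}$. Hence, jointly with
$(n^{-2/3}L_{n,j},2\le j\le k)$, the term in parentheses converges in law to
$\kappa^{2/3}(\sum_{G_i<u}G_i^{-2/3}-3u^{1/3})$, where
$u=\kappa\varepsilon^{-3/2}$. Let $\varepsilon\to0$ and use
Proposition~\ref{small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sets}]
Duality preserves block sizes, so consider face degrees. For every $t>0$ the
weights $t^{k/2}\I{k\in\Omega}$ give the uniform law. We check, as in
\citet[Section 3]{cdk}, that one of these sequences is critical and satisfies
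\eqref{moment}.

Let $\Phi,\Psi$ and their Jacobian $J$ be those of the weights $\I{k\in\Omega}$.
For the weights with parameter $t$, the pair $(r,s)=(tR,t^{1/2}S)$ is the least
solution of $r=t\Phi(r,s)$, $s=t\Psi(r,s)$. Their Jacobian is conjugate to
$tJ(r,s)$, and $\nu_k=(s+2\sqrt r)^k\I{k\in\Omega}$.

Let $t_*>0$ be the radius of convergence of the series $r+s$. Fix $k\ge3$ in
$\Omega$. For $t<t_*$ we have $r\ge t$ and $s\ge ts^{k-1}$; also $r\ge tr^{k/2}$ if
$k$ is even, and $s\ge tr^{(k-1)/2}$ if $k$ is odd. So $t_*$, $r(t_*)$ and $s(t_*)$
are finite. Differentiating the system shows that $tJ$ has spectral radius at most
one for $t<t_*$, hence also at $t_*$. In particular $\sum_kk^{1/2}\nu_k<\infty$ at
$t_*$, so either $\Omega$ is finite or $s+2\sqrt r<1$ there. In both cases
\eqref{moment} holds and $\Phi,\Psi$ are analytic near $(r,s)$. If the spectral
radius were less than one, the implicit function theorem would continue $r+s$
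analytically past $t_*$, contradicting Pringsheim's theorem.
\end{proof}

\subsection{Weights of discs and contexts}

From now on $q$ is critical and generic, and derivatives of $\Phi,\Psi$ are
evaluated at $(R,S)$. Decomposing at the top black vertex shows that $R$ is the
total weight of planted mobiles, and that $S$ is the total weight of the branches
that can hang from a letter $\sfl$. Let $P(z)=z+S+R/z$. Then
\begin{equation}\label{motzkin}
[z^j]P^k=c^kR^{-j/2}\pi_k(j),
\end{equation}
where $\pi_k$ is the law of a sum of $k$ iid symmetric steps in $\{-1,0,1\}$, each
vanishing with probability $S/c$. For $|j|\le1\le k$, this coefficient is therefore
either zero or $\asymp k^{-1/2}c^k$.

The formula $\mu(x)=w(x)R^{\xi(x)-1}$ defines a probability law on marks. If $q$ is
bipartite then a cluster is a single vertex, $\sigma=1$, and $\EE\xi=\Phi_x=1$.
Otherwise the Jacobian is irreducible, so $\Psi_y<1$. Below its top vertex, a
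cluster is then a subcritical branching process with mean offspring $\Psi_y$, and
criticality gives $\EE\xi=\Phi_x+\Phi_y\Psi_x/(1-\Psi_y)=1$. In both cases a black
vertex has degree $k$ with probability $O(k^{-1/2}\nu_k)$, so $\xi$ and $\sigma$
have finite variance. Write $\bs=\EE\sigma$ and $v=\mu(\varnothing)/\bs$.

Let $(X_i,i\ge1)$ be iid with law $\mu$, and set
\[
Y_m=\sum_{i\le m}(\xi(X_i)-1),\qquad T_m=\sum_{i\le m}\sigma(X_i),\qquad
\tau_j=\min\{m:Y_m=-j\}.
\]
Let $\cT_i$ be the marked tree whose marks, in depth-first order, form an initial
segment of $X_i,X_{i+1},\dots$, and let $\cT=\cT_1$. Then
$\PP\{\cT=\bt\}=w(\bt)/R$. If $V_m$ counts the marks $\varnothing$ up to time $m$,
the H\'ajek--R\'enyi inequality gives, for fixed $\varepsilon>0$,
\begin{equation}\label{hr}
\PP\big\{|T_m/m-\bs|+|V_m/T_m-v|>\varepsilon\text{ for some }m\ge m_0\big\}
=O(1/m_0).
\end{equation}
For a critical Galton--Watson tree with finite positive variance,
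$m^{1/2}\PP\{\tau_1>m\}$ has a positive finite limit. With \eqref{hr}, this shows
that $\PP\{|\cT|>y\}\sim\alpha y^{-1/2}$ for some $\alpha>0$.

Let $W_l$ be the total weight $\wo$ of the discs of perimeter $l$, with $W_0=1$.
Let $W_l(y)$ be the weight of those of size greater than $y$.

\begin{lemma}\label{discs}
There are numbers $a_l\asymp l^{1/2}c^l$ and $\delta\in(0,v)$ such that the
following hold for all $l\ge1$.
\begin{enumerate}
\item[(a)] $y^{3/2}W_l(y)\to a_l$ as $y\to\infty$, and $y^{3/2}W_l(y)\le Ca_l$ for
all $y>0$.
\item[(b)] $\sum_{\ell(D)=l}\wo(D)|D|\le Cl^{-1/2}c^l$ and $W_l\le Cl^{-5/2}c^l$.
\item[(c)] The discs with perimeter $l$, size $j$ and at most $\delta j$ vertices
have weight at most $Cc^le^{-\delta j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pointed disc of perimeter $l$ is coded by a word of length $l$ with as many
letters $\su$ as $\sd$, together with whatever hangs from its letters. These discs
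therefore have total weight $W_l^\bullet=[z^0]P^l\asymp l^{-1/2}c^l$. Let $\PP_l$
be the normalized law. For non-negative $F$,
\begin{equation}\label{unpoint}
\sum_{\ell(D)=l}\wo(D)F(D)=W_l^\bullet\,\EE_l[F(D)/V].
\end{equation}

Give an extra weight $t$ to each edge and $1/4$ to each white vertex. Then
$W_l^\bullet$ becomes $[z^0](z+s+r/z)^l$, where $(r,s)$ is the least solution of
$r=t(\Phi(r,s)-3/4)$, $s=t\Psi(r,s)$. Since $\Phi-1$ is divisible by $x$, we have
$\Phi(R/2,S)-3/4\le R/2-1/4$. Also $\Psi(R/2,S)<S$, unless $q$ is bipartite, when
both sides vanish. So for some $t>1$, monotone iteration gives $r\le R/2$ and
$s\le S$. For small enough $\delta$ it follows that
\begin{equation}\label{few}
\PP_l\{|D|=j,\,V\le\delta j\}\le4^{\delta j}t^{-j}\le e^{-\delta j}.
\end{equation}
With \eqref{unpoint}, this proves (c) and the first bound in (b).

Now reveal the black component of the root face. Suppose it has $H$ letters $\sd$
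and $H'$ black--black edges. At least $l/2$ letters of the root word are $\sd$ or
$\sfl$, so $\EE_lH\asymp l$; also $\EE_lH'\le Cl$. The rest of the mobile consists
of $H$ independent copies of $\cT$. Thus $(|D|,V)$ has the law of
$(H'+T_{\tau_H},1+V_{\tau_H})$, with $(H,H')$ independent of the $X_i$. For
$y\ge1$, Markov's inequality applied to $|D|\wedge y$ gives
\[
\PP_l\{|D|>y\mid H,H'\}\le C(H+H')y^{-1/2}.
\]
For fixed $H,H'$, the left side is $(\alpha H+o(1))y^{-1/2}$, since regularly
varying tails add. Hence $\PP_l\{|D|>y\}$ is at most $Cly^{-1/2}$, and is
asymptotic to $\alpha\EE_l[H]y^{-1/2}$. By \eqref{hr}, conditionally on $|D|>y$ we
have $V/|D|\to v$ in probability. Using \eqref{few} to discard $V\le\delta|D|$ in
\eqref{unpoint}, we obtain (a) with $a_l=\alpha W_l^\bullet\EE_l[H]/(3v)$.

Finally, given the root word, the numbers of white vertices hanging from its
letters $\sd$ and $\sfl$ are independent. Each exceeds $y\ge1$ with probability at
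least $y^{-1/2}/C$, so its generating function at $u\in[0,1]$ is at most
$1-\sqrt{1-u}/C$. Therefore
\[
\EE_l[1/V]=\int_0^1\EE_l[u^{V-1}]\,du\le\int_0^1e^{-l\sqrt{1-u}/C}\,du\le Cl^{-2},
\]
which gives the second bound in (b).
\end{proof}

Opening the root edge into a face of degree two is a weight-preserving bijection
from rooted maps of size $n\ge1$ to discs of perimeter two and size $n+1$. So the
case $l=2$ of the lemma also describes rooted maps.

For $l\ge1$, define a measure on contexts, its total mass, and a measure on discs by
\[
\rho_l(K)=\wo(K)q_{k(K)+l}/R,\qquad \gamma_l=\sum_K\rho_l(K),\qquad
\lambda(D)=\gamma_{\ell(D)}\wo(D).
\]
By \eqref{factor}, $\lambda(D)$ is the expected number of visible occurrences of
$D$ in the root cluster of $\cT$. Under $\rho_l$, given the root cluster, the other
marks of $K$ are read from an iid $\mu$ sequence.

Summing over the path from the top of the cluster to the distinguished vertex gives
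\begin{equation}\label{hk}
h_k:=\frac1R\sum_{k(K)=k}\wo(K)
=k\Big([z^1]P^{k-1}+\frac{\Phi_y}{R(1-\Psi_y)}[z^0]P^{k-1}\Big)\asymp k^{1/2}c^k,
\end{equation}
where the second term is omitted if $q$ is bipartite. (A mark has on average
$q_kh_k/k\asymp k^{-1/2}\nu_k$ black vertices of degree $k$.) Thus
$\gamma_l=\sum_kh_kq_{k+l}$, which is positive exactly when $q_d>0$ for some $d>l$.
In particular $\gamma_2>0$.

Choose $K$ proportionally to $\wo$ subject to $k(K)=k$. The length of the path
above has a geometric tail, and its undistinguished vertices have size-biased
degrees, of finite mean. So $\xi+\sigma$ has mean $O(k)$ for the root cluster, and
$|K|\wedge y$ has mean at most $Cky^{1/2}$ for $y\ge1$. Combining these facts with
Lemma~\ref{discs} gives
\begin{gather}
\sum_D\lambda(D)|D|\le C\sum_{k,l}k^{1/2}l^{-1/2}\nu_{k+l}
\le C\sum_dd\,\nu_d<\infty,\label{S1}\\
y^{3/2}\lambda\{|D|>y\}\le C\sum_l\gamma_la_l,\qquad
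\sum_l\gamma_la_l\asymp\sum_{k,l}(kl)^{1/2}\nu_{k+l}\asymp\sum_dd^2\nu_d,
\label{S2}\\
\sum_{D,K}\wo(D)|D|\,\rho_{\ell(D)}(K)\,(|K|\wedge y)
\le Cy^{1/2}\sum_{k,l}k^{3/2}l^{-1/2}\nu_{k+l}
\le Cy^{1/2}\sum_dd^2\nu_d.\label{S3}
\end{gather}

\subsection{Conditioning on the size}

Let $g(a,n)=\sum_m\PP\{Y_m=a,T_m=n\}$. Since $T$ is strictly increasing, this is
the probability that $(Y,T)$ visits $(a,n)$. Let $\Lambda\subset\mathbb Z^2$ be the
group generated by the possible steps of this walk.

\begin{lemma}\label{green}
We have $g(a,n)\le Cn^{-1/2}$ for all $a$ and all $n\ge1$. There is $g_0>0$ such
that, for each fixed $a$, $g(a,n)\sim g_0n^{-1/2}$ as $n\to\infty$ with
$(a,n)\in\Lambda$. In this limit the terms with $|m-n/\bs|>n^{3/5}$ contribute
$o(n^{-1/2})$.
\end{lemma}

\begin{proof}
Suppose first that the steps are not confined to a line. By the bivariate local
limit theorem, point probabilities at time $m$ are $O(1/m)$. If $T_m=n$, then in
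one half of the walk the increment of $T$ deviates from its mean by at least
$|n-m\bs|/2$. Apply Chebyshev's inequality to that half and the point bound to the
other, to get
\[
\PP\{Y_m=a,T_m=n\}\le C\min\big(m^{-1},(n-m\bs)^{-2}\big).
\]
This proves the upper bound, and shows that the terms with $|m-n/\bs|>u\sqrt n$
contribute at most $C/(u\sqrt n)$. For $(a,n)\in\Lambda$, the times $m$ compatible
with the lattice form one residue class to a fixed modulus. By the local limit
theorem, the remaining terms form a Gaussian Riemann sum whose asymptotic value
does not depend on $a$.

If the steps lie on a line, then $\sigma=1+(\bs-1)\xi$ and so
$T_m=m\bs+(\bs-1)Y_m$. Only one $m$ contributes, and the asymptotics follow from
the one-dimensional local limit theorem. That theorem also gives the upper bound
when $m\ge n/(2\bs)$. Otherwise $(\bs-1)a\ge n/2$, and Chebyshev's inequality
applies.
\end{proof}

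Let $\QQ_n$ be the law of $(X_1,\dots,X_m)$ when $(Y,T)$ is conditioned to visit
$(-1,n+1)$ and $m$ is the time of the visit. We read indices modulo $m$; the law is
invariant under cyclic shifts. By the cycle lemma, the $m$ shifts are distinct and
exactly one of them lists the marks of a tree. This tree has size $n$, and its
subtrees are $\cT_1,\dots,\cT_m$. It codes a pointed map with a marked edge, which
we root at a uniform corner. Put $N=\lfloor n/\bs\rfloor$. By Lemma~\ref{green} and
\eqref{hr}, under $\QQ_n$ we have $m=N+O(n^{3/5})$ whp, and $V/n\to v$ in
probability.

\begin{lemma}\label{coding}
Up to an error $o(1)$ in total variation, $\QQ_n$ produces the map $\rM_n$, a
uniform point, and a uniform non-flat edge.
\end{lemma}

\begin{proof}
Given the pointed map, the marked edge is uniform. A rooted pointed map with $m-1$
non-flat edges has $\QQ_n$-probability proportional to $m(m-1)w$. Its probability
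as a uniformly pointed copy of $\rM_n$ is proportional to $w/V$.

The rooted maps of size $n$ have total weight at least $g(-1,n+1)/(n+1)^3$, so
$V(\rM_n)>\delta n$ whp by Lemma~\ref{discs}(c). On $\{V>\delta n\}$, the density
of the second law with respect to the first is proportional to $n^3/(Vm(m-1))$.
This quantity is bounded, since $m\ge V$, and it tends to a positive constant in
$\QQ_n$-probability.
\end{proof}

We may therefore prove the three propositions under $\QQ_n$. Let $\cE$ be the event
that $\xi(X_i)+\sigma(X_i)\le\sqrt n/2$ for all $i\le m$. On $\cE$, every face has
degree at most $\sqrt n$.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item[(a)] Uniformly over $i$ and over events $E$ defined in terms of
$X_{i+1},\dots,X_{i+\lfloor N/2\rfloor}$, we have $\QQ_n(E)\le C\PP(E)+o(1)$.
Moreover, $\QQ_n(\cE)\to1$.
\item[(b)] Fix $\varepsilon>0$, and let $n$ be large, $|D|\le(1-\varepsilon)n$ and
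$0\le y\le n^{3/4}$. Let $Z$ count the visible occurrences of $D$ whose context has
size greater than $y$. Then
\[
\EE_{\QQ_n}[Z\mathbf 1_\cE]\le C_\varepsilon\,n\,\wo(D)\,\rho_{\ell(D)}\{|K|>y\}.
\]
For $y=0$, all visible occurrences are counted and the bound is
$C_\varepsilon n\lambda(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By cyclic invariance, take $i=0$. By Lemma~\ref{green} and Chebyshev's
inequality, whp under $\QQ_n$ we have $m\ge N/2$ and
$T_{\lfloor N/2\rfloor}\le3n/4$. On this event, the Markov property and
Lemma~\ref{green} bound the density of the first $\lfloor N/2\rfloor$ marks by $C$.
The claim about $\cE$ follows by covering the sequence with three such windows,
because $\xi+\sigma$ has finite variance.

(b) As $m\le n+1$, cyclic invariance bounds the expectation by $n+1$ times the
contribution of node $1$. Delete an occurrence at this node. What remains is the
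list of marks of a context $K$, followed by further marks, and its walk ends at
$(-1,n+1-|D|)$. By \eqref{factor}, the original sequence has probability
$\wo(D)\rho_{\ell(D)}(K)/g(-1,n+1)$ times the $\mu$-probability of the further
marks. After its first mark, the remaining sequence is thus weighted as an iid
sequence.

Stop this sequence when $T$ first exceeds $y+1$. At that time we know whether
$|K|>y$, and on $\cE$ we have $T\le y+1+\sqrt n$. By Lemma~\ref{green}, the chance
of then reaching $(-1,n+1-|D|)$ is at most $C_\varepsilon n^{-1/2}$. Dividing by
$g(-1,n+1)$ gives the result.
\end{proof}

\subsection{The giant block}

\begin{proof}[Proof of Proposition~\ref{giant}]
By \eqref{S1}, we can choose $y_n\to\infty$ with $y_n=o(n)$ and
$n\lambda\{|D|>y_n\}\to0$. When \eqref{moment} holds we take $y_n=n^{3/4}$, as
\eqref{S2} allows.

Suppose that $V>\delta n$, and that a pendant disc and its complement both have
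size greater than $y_n$. One of the two has at least $V/2$ vertices, hence at least
$\delta n/4$ edges. The point falls in it with probability at least $1/2$. It then
contains at least $V/2-1$ non-flat edges, so it contains the marked edge with
probability at least $\delta/4$. In that case the other disc is visible, with size
in $(y_n,(1-\delta/4)n]$. By Lemma~\ref{transfer}, whp there is no such visible
disc. Hence whp no pendant disc has size in $(y_n,n-y_n)$. Lemma~\ref{central} now
provides a $y_n$-central block $B$, and
\begin{equation}\label{sum}
n-|B|=\sum_D b(D),
\end{equation}
where the sum is over the prime pendant discs of size at most $y_n$.

Let $U(z)$ be the total size of the corner discs of $B$ of size greater than $z$,
or zero if $B$ does not exist. At most two corner discs are invisible, so
\begin{equation}\label{U}
\EE_{\QQ_n}[U(z)\mathbf 1_\cE]\le2y_n+Cn\sum_{|D|>z}\lambda(D)|D|.
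\end{equation}
In particular $U(\sqrt n)/n\to0$ in probability. There are whp at least
$\delta n-1$ choices for each of the point and the marked edge, so by
Lemma~\ref{coding} whp neither lies in a corner disc of size greater than
$\sqrt n$. Thus
\begin{equation}\label{invisible}
\text{whp, the invisible discs contribute at most $2\sqrt n$ to \eqref{sum}.}
\end{equation}

For each fixed $\bt$, the law of large numbers and Lemma~\ref{transfer}(a) show
that $n^{-1}\#\{i\le m:\cT_i=\bt\}\to\PP\{\cT=\bt\}/\bs$ in probability. This
determines the limiting contribution to \eqref{sum} of the visible occurrences with
$|D|,|K|\le z$. By Lemma~\ref{transfer}(b) and \eqref{S1}, the expected
contribution on $\cE$ of the other visible occurrences is at most $n$ times a
quantity that tends to zero as $z\to\infty$. So $|B|/n\to\theta$ in probability,
where
\begin{equation}\label{theta}
1-\theta=\frac1{\bs}\sum_{D\text{ prime}}\lambda(D)b(D).
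\end{equation}
The disc consisting of a single bridge has $\lambda(D)=\gamma_2>0$, so $\theta<1$.
By \eqref{U}, for a large fixed $z$ we have $U(z)\le n/2$ with probability at least
$1/2$. In that event $(1+2z)|B|\ge n/2$, so $\theta>0$.
\end{proof}

\subsection{The other large blocks}

Let $\beta_l(x)$ be the weight of the discs of perimeter $l$ with $b(D)>x$, and let
$\beta_l^*(x)$ be the weight of the prime ones among them. The next lemma takes the
place of an enumeration of $2$-connected maps.

\begin{lemma}\label{tail}
If $\gamma_l>0$, then $x^{3/2}\beta_l(x)$ and $x^{3/2}\beta^*_l(x)$ have finite
limits $\beta_l$ and $\beta_l^*$ as $x\to\infty$. The constant
\begin{equation}\label{kappa}
\kappa=\frac1{\bs}\sum_{l:\,\gamma_l>0}\gamma_l\beta_l^*
\end{equation}
is positive, and it is finite if and only if \eqref{moment} holds.
\end{lemma}

\begin{proof}
Fix $p$ with $\gamma_p>0$. Call a disc $D$ \emph{$\varepsilon$-typical} if it has
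an $\varepsilon|D|$-central block whose size is within $\varepsilon|D|$ of
$\theta|D|$. Choose $d>p$ with $q_d>0$, and a disc of perimeter $d-p$ and positive
weight. Inserting this fixed disc in the root corner maps discs of perimeter $p$
injectively to rooted maps, and multiplies weights by a constant. By
Proposition~\ref{giant} and Lemma~\ref{discs}(a) with $l=2$, the atypical discs of
perimeter $p$ and size greater than $y$ therefore have weight $o(y^{-3/2})$.

\smallskip\noindent\emph{Existence of the limits.}
Let $J_y(D)$ count the corner discs of the root block of $D$ that have size greater
than $y$. The weight of $D$ is the weight of any one corner disc, times a factor
that depends on this disc only through its perimeter. So there are coefficients
$m_{p,l}\ge0$, not depending on $y$, with
\[
\sum_{\ell(D)=p}\wo(D)J_y(D)=\sum_lm_{p,l}W_l(y).
\]
Since $J_y(D)\le\I{|D|>y}|D|/y$, the left side is $O(y^{-3/2})$. Fatou's lemma
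gives $\sum_lm_{p,l}a_l<\infty$. By Lemma~\ref{discs}(a) and dominated convergence,
$y^{3/2}$ times either side then tends to $\sum_lm_{p,l}a_l$.

We claim that the identity
\begin{equation}\label{identity}
\I{b(D)>\theta y}=\I{|D|>y}-J_y(D)
\end{equation}
holds up to an error of total weight $o(y^{-3/2})$. It is trivial when
$|D|\le\theta y$. Fix $u\ge2$ and $\varepsilon<\theta/(2u)$, and suppose that $D$
is $\varepsilon$-typical, with $|D|\le uy$ and
$\big||D|/y-1\big|>2\varepsilon/\theta$. If the root block is the central block,
then $J_y(D)=0$ and the two indicators agree. If it is not, then one of its corner
discs has size at least $(1-\varepsilon)|D|$, and both sides vanish.

For the remaining discs, the two sides differ by at most $1+|D|/y$. By
Lemma~\ref{discs}(a), the total weighted error is
$O(u^{-1/2}+\varepsilon)y^{-3/2}+o(y^{-3/2})$. This proves the claim, and summing
\eqref{identity} gives $\beta_p=\theta^{3/2}(a_p-\sum_lm_{p,l}a_l)$.

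A disc splits uniquely into a prime disc containing the root edge and a possibly
trivial disc. Hence
\begin{equation}\label{primes}
\beta_p(x)=\sum_{l\le p}\beta_l^*(x)W_{p-l}.
\end{equation}
As $W_0=1$, and $\gamma_l>0$ for all $l\le p$, the limit $\beta_p^*$ exists by
induction.

The root edge of $\rM_n$ lies in the giant block with probability tending to
$\theta$. Opening it then gives a prime disc of perimeter two with a giant root
block. So $\beta_2^*>0$, and $\kappa>0$. Since $\beta_l^*\le a_l$, \eqref{S2} shows
that $\kappa<\infty$ under \eqref{moment}.

\smallskip\noindent\emph{Divergence.}
Suppose that \eqref{moment} fails, so that $\gamma_p>0$ for all $p$. We show that
$\beta_p\ge a_p/C$ for large $p$. Let $W_{p,k}$ be the total weight of the maps
with two distinct unweighted faces, of degrees $p$ and $k$, each with a
distinguished corner. We use the known formula
\[
W_{p,k}=\sum_{j\ge1}jR^j\,[z^j]P^p\;[z^j]P^k;
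\]
see \citet[Section 9.3]{bg} or \citet[Section 2.2]{bgm}. By \eqref{motzkin},
\[
W_{p,k}=c^{p+k}\sum_{j\ge1}j\pi_p(j)\pi_k(j)\le Cc^{p+k}\min(p/k,k/p)^{1/2}.
\]

Sample a disc of perimeter $p$ and size greater than $y$ proportionally to $\wo$,
and let $y\to\infty$. Whp it is $(\theta/4)$-typical. If no side of the root face
belongs to the central block, then the root face is an inner face of a corner disc.
The complement of this corner disc has size greater than $y/2$ and is inserted in
another face. The upper limit of the probability of this event is at most
\[
\limsup_{y\to\infty}\sum_{k,l}\frac{W_{p,k}\,q_{k+l}\,W_l(y/2)}{W_p(y)}
\le C\sum_{k,l}\min\big(k^{-1/2},k^{1/2}/p\big)\,l^{1/2}\nu_{k+l}.
\]
Since $\sum_dd\,\nu_d<\infty$, this tends to zero as $p\to\infty$.

Next consider the corner discs of the central block that are inserted in the root
face and have perimeter greater than $z$. Remove one of them, and allow $p$
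positions for the root. By Lemma~\ref{discs}, their expected total perimeter has
upper limit at most
\[
\limsup_{y\to\infty}\sum_{z<l<p}\frac{l\,p\,W_l\,W_{p-l}(y/2)}{W_p(y)}
\le Cp\sum_{l>z}l^{-3/2}.
\]
Fix $z$ so that this is at most $p/8$. For large $p$ and then large $y$, with
probability at least $1/2$ the root face has a side in the central block and this
total perimeter is at most $p/2$. At least $p/(2+2z)$ of its sides then belong to
the central block. The law of the disc is invariant under moving the root along the
root face, so the root block is central with probability at least $1/(4+4z)$. This
proves that $\beta_p\ge a_p/C$.

Finally, \eqref{hk} gives $\gamma_{l+j}\le Cc^{-j}\gamma_l$, and
$\sum_jW_jc^{-j}<\infty$ by Lemma~\ref{discs}(b). By \eqref{S2} and
\eqref{primes},
\[
\infty=\sum_p\gamma_p\beta_p=\sum_l\beta_l^*\sum_{j\ge0}W_j\gamma_{l+j}
\le C\kappa.\qedhere
\]
\end{proof}

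\begin{proof}[Proof of Proposition~\ref{large}]
Fix $\varepsilon>0$ and $z\ge1$, and call a block \emph{large} if its size exceeds
$\varepsilon n^{2/3}$. Call a marked tree \emph{special} if it is obtained by
inserting a prime disc $D$ in a context $K$, where $|K|\le z$, $\ell(D)\le z$,
$|D|\le n^{3/4}$, and the root block of $D$ is large and is its only large block.
For large $n$, the map of a special tree has exactly one large block. By
Lemma~\ref{central}(a), the pair $(K,D)$ is then unique and no proper subtree is
special. So distinct special subtrees of any tree are disjoint.

Fix $l$ with $\gamma_l>0$. The discs of perimeter $l$ with two large blocks have
weight $o(1/n)$. Indeed, those of size at most $un^{2/3}$ are atypical for a small
enough parameter, and the others have weight $O(u^{-3/2}/n)$. Also
$W_l(n^{3/4})=o(1/n)$. So by Lemma~\ref{tail}, for $x\ge\varepsilon$,
\[
N\,\PP\{\cT\text{ is special and }b(D)>xn^{2/3}\}\to\kappa_zx^{-3/2},
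\qquad \kappa_z=\frac1{\bs}\sum_{l\le z}\rho_l\{|K|\le z\}\beta_l^*.
\]
Note that $\kappa_z\uparrow\kappa$ as $z\to\infty$.

We compute factorial moments under $\QQ_n$. We work on the event
$\{m\ge N-n^{4/5}\}$, which holds whp, and count only nodes $i\le N-2n^{4/5}$. By
Lemma~\ref{transfer}(a), whp no other node has a special subtree. Let
$\bt_1,\dots,\bt_r$ be special trees of positive weight. Their lists of marks have
length $O(n^{3/4})$, so they can be placed disjointly, starting at such nodes, in
$(1+o(1))N^r$ ways. Deleting the lists leaves a walk that ends at
\[
(r-1,n')\in\Lambda,\qquad n'=n+1-\sum_j(|\bt_j|+1)=n-O(n^{3/4}).
\]
The restriction on $m$ allows every length within $n^{3/5}$ of $n'/\bs$. By
Lemma~\ref{green}, each placement therefore has probability
$(1+o(1))\prod_j\PP\{\cT=\bt_j\}$, uniformly in the trees and the placement.

Summing over the trees shows that the joint factorial moments converge to those of
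a Poisson process. Thus the values $n^{-2/3}b(D)$ of the special subtrees converge
to a Poisson process on $(\varepsilon,\infty]$ with intensity $\kappa_zx^{-3/2}$ on
$(x,\infty]$. These values come from distinct non-giant blocks. If $\kappa=\infty$,
letting $z\to\infty$ completes the proof.

Suppose that $\kappa<\infty$. By \eqref{invisible}, whp every large non-giant block
is the root block of a visible prime disc of size at most $n^{3/4}$. By
Lemmas~\ref{transfer}(b) and~\ref{discs}(a), the expected number on $\cE$ of such
blocks that do not come from special subtrees is at most
\[
C\varepsilon^{-3/2}\Big(\sum_{l>z}\gamma_la_l+\sum_l\rho_l\{|K|>z\}a_l\Big)+o(1).
\]
By \eqref{S2}, both sums tend to zero as $z\to\infty$.
\end{proof}

\subsection{The small blocks}

\begin{proof}[Proof of Proposition~\ref{small}]
Put $x=\varepsilon n^{2/3}$ and $y=n^{3/4}$. For an interval $I$ and a marked tree
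$\bt$, let $f_I(\bt)$ be the sum of $b(D)$ over the visible occurrences $(K,D)$ in
the root cluster of $\bt$ such that
\[
D\text{ is prime},\qquad b(D)\le x,\qquad |D|\le y,\qquad
k(K)+\ell(D)\le\sqrt n,\qquad |K|\in I.
\]
Write $f=f_{[0,y]}$. By Lemma~\ref{transfer}(b) and \eqref{S3}, the visible discs
in \eqref{sum} with $|K|>y$ contribute at most $Cny^{-1/2}=Cn^{5/8}$ in expectation
on $\cE$. Together with \eqref{invisible}, this gives
\begin{equation}\label{reduce}
\sum_{j\ge2}L_{n,j}\I{L_{n,j}\le x}=\sum_{i\le m}f(\cT_i)+o(n^{2/3})
\quad\text{in $\QQ_n$-probability.}
\end{equation}
We now estimate the mean and variance of such sums under the iid law $\PP$.

\smallskip\noindent\emph{The mean.}
Dropping the last three restrictions in the definition of $f$ changes $\EE f(\cT)$
by at most
\[
C\Big(y^{-1/2}+\sum_{d>\sqrt n}d\,\nu_d+y^{-1/2}\Big)=o(n^{-1/3}),
\]
by \eqref{S2}, the computation in \eqref{S1}, and \eqref{S3}, respectively. By
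Lemma~\ref{tail} and dominated convergence,
$\lambda\{D\text{ prime},\,b(D)>u\}\sim\bs\kappa u^{-3/2}$ as $u\to\infty$. The
terms with $b(D)>x$ therefore contribute $(3\kappa+o(1))x^{-1/2}$ to \eqref{theta}.
Hence
\begin{equation}\label{mean}
N\,\EE f(\cT)=(1-\theta)n-3\kappa\varepsilon^{-1/2}n^{2/3}+o(n^{2/3}).
\end{equation}

\smallskip\noindent\emph{The variance.}
Let $F_I(\bt)$ be the sum of $f_I$ over the subtrees rooted at all nodes of $\bt$.
For $i<i'$, the variable $f_I(\cT_i)\I{\cT_i\text{ ends before }i'}$ is independent
of $\cT_{i'}$. Since $f_I\ge0$, it follows that
\begin{equation}\label{var}
\operatorname{Var}\sum_{i\le j}f_I(\cT_i)\le2j\,\EE[f_I(\cT)F_I(\cT)].
\end{equation}
The product $f_IF_I$ is a sum of terms $b(D)b(D')$ over pairs of occurrences, the
first of which is in the root cluster. By Lemma~\ref{central}(a), $D$ and $D'$ are
nested or edge-disjoint. There are four cases.

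(i) \emph{The discs are nested or equal.} The larger one is then in the root
cluster. The root blocks of the prime discs inside it are distinct, so their sizes
sum to at most its size. By \eqref{S2}, the contribution is at most
\[
2\sum_D\lambda(D)(|D|\wedge x)|D|\le Cx^{1/2}.
\]

(ii) \emph{They are disjoint and at the same black vertex.} Delete both patterns,
leaving a word of length $k$ with two distinguished gaps, which are ordered if they
coincide. By \eqref{hk} and Lemma~\ref{discs}(b), the contribution is at most
\[
C\sum_{k+l+l'\le\sqrt n}k^{3/2}(ll')^{-1/2}\nu_{k+l+l'}
\le C\sum_{d\le\sqrt n}d^{5/2}\nu_d\le Cn^{1/4}.
\]

(iii) \emph{They are disjoint and at different black vertices of the root cluster.}
Delete both patterns, leaving degrees $k$ and $k'$, and consider the paths from the
top of the cluster to these two vertices. The top vertex and the branch point, when
they are not distinguished, contribute first or second derivatives of $\Phi$ or
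$\Psi$, which are finite. The other undistinguished vertices form at most three
chains, each of total weight $(1-\Psi_y)^{-1}$. A distinguished vertex of degree
$k$ has a chosen gap and at most one chosen letter $\sfl$ continuing the path, so
it contributes at most $Ck^{3/2}c^k$. The contribution of this case is thus at most
\[
C\Big(\sum_{k,l}k^{3/2}l^{-1/2}\nu_{k+l}\Big)^2\le C.
\]

(iv) \emph{They are disjoint and $D'$ is not in the root cluster.} Then $D'$ occurs
at a non-root node of the context $K$ of $D$, and the subtree at that node is
unaffected by deleting $D$. If $u=\max I$, then $K$ has at most $|K|\le u$ non-root
nodes. Under $\rho_l$, the event that $K$ has an $i$th node is determined by the
first $i-1$ marks, and the subtree at that node is then an independent copy of
$\cT$. Summing over $2\le i\le u+1$ and using \eqref{S3}, the contribution is at
most
\[
\EE f_I(\cT)\sum_{D,K}\wo(D)|D|\,\rho_{\ell(D)}(K)(|K|\wedge u)
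\le Cu^{1/2}\,\EE f_I(\cT).
\]

The last bound is too weak for $I=[0,y]$, so we split this interval in two. For
$I=[0,\sqrt y]$ we have $\EE f_I(\cT)\le C$ by \eqref{S1}. For $I=(\sqrt y,y]$ we
have $\EE f_I(\cT)\le Cy^{-1/4}$ by \eqref{S3}. In both cases (iv) contributes at
most $Cy^{1/4}$. Applying \eqref{var} to each part, we get for $j\le N$
\begin{equation}\label{varbound}
\operatorname{Var}\sum_{i\le j}f(\cT_i)\le Cn\,(x^{1/2}+n^{1/4})
=(C\varepsilon^{1/2}+o(1))\,n^{4/3}.
\end{equation}

\smallskip\noindent\emph{Return to $\QQ_n$.}
Since $f(\bt)=0$ when $|\bt|>2y$, the variable $f(\cT_i)$ is a function of at most
$2y+1$ consecutive marks. Whp $m=N+O(n^{3/5})$, and $\EE f(\cT)\le C$. So by
Markov's inequality and Lemma~\ref{transfer}(a), we may replace $m$ by $N$ in
\eqref{reduce}. Split $\{1,\dots,N\}$ into three nearly equal intervals. The sum
over each depends on fewer than $N/2$ consecutive marks. Apply Chebyshev's
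inequality with \eqref{varbound} to each sum, and transfer the bound by
Lemma~\ref{transfer}(a). Together with \eqref{mean}, this proves the proposition.
\end{proof}

\noindent\textbf{Remarks}
\begin{enumerate}
\item Taking $\Omega=\{1,2,\dots\}$ in Corollary~\ref{sets} gives the uniform maps
of \citet{ab}, for which $\theta=1/3$. That paper compares the non-giant block
sizes with $2n$ iid variables. By Tutte's formula, each equals $j$ with probability
asymptotic to $j^{-5/2}/(6\sqrt{3\pi})$, so $\kappa=2/(9\sqrt{3\pi})$. The
normalizing constants in the December 2018 version of that paper should be adjusted
accordingly, and the exponent $-3/2$ in its theorem should be $-2/3$, as in its
proof.

\item Case (c) of the theorem does occur. Let $(p_j,j\ge0)$ be a probability law
with mean one and $p_0>0$, and take the bipartite weights
$q_{2j}=p_jp_0^{j-1}/\binom{2j-1}{j}$. These are critical, $R=1/p_0$, and
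$\nu_{2j}\asymp j^{1/2}p_j$. Any $p$ with finite variance and
$\sum_jj^{5/2}p_j=\infty$ falls under (c). The corresponding maps still converge to
the Brownian sphere \citep{marzouk}. So convergence to the Brownian sphere does not
imply the limit law in (b).

\item The exponent in \eqref{moment} can be read from \eqref{S2}. A face of degree
$d$ can be pinched into boundaries of lengths $k$ and $d-k$. Filling both with very
large discs has relative weight $k^{1/2}(d-k)^{1/2}$, and the sum over $k$ has
order $d^2$.

\item Several of the devices used above are borrowed. Counting pendant pieces by
cutting at a neck goes back at least to the ``baby universe'' computation of
\citet{jm}. The reduction of a multitype tree to a single type is in the spirit of
\citet{miermont2}. The treatment of sums over subtrees by the cycle lemma and the
local limit theorem follows \citet{janson}.
\end{enumerate}

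Two questions remain open. First, Theorem~\ref{main}(b) gives convergence in
distribution, whereas for the families of \citet{bfss} and \citet{dnrr} a local
limit theorem for $L_{n,1}$ is known. We have not proved one for general weights.
Second, when \eqref{moment} fails we do not identify the correct scale of
$L_{n,2}$, and we prove nothing about weights of infinite variance. The bound
\eqref{S1} suggests that a giant block exists whenever $\sum_kk\nu_k<\infty$, that
is, whenever the face degree has a finite moment of order $3/2$.

\begin{thebibliography}{99}

\bibitem[Addario-Berry(2019)]{ab}
L.~Addario-Berry. A probabilistic approach to block sizes in random maps.
\emph{ALEA} 16 (2019). arXiv:1503.08159.

\bibitem[Addario-Berry and Wen(2017)]{abw}
L.~Addario-Berry and Y.~Wen. Joint convergence of random quadrangulations and their
cores. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

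\bibitem[Banderier et~al.(2001)]{bfss}
C.~Banderier, P.~Flajolet, G.~Schaeffer and M.~Soria. Random maps, coalescing
saddles, singularity analysis, and Airy phenomena. \emph{Random Structures
Algorithms} 19 (2001).

\bibitem[Bender et~al.(1995)]{brw}
E.~A. Bender, L.~B. Richmond and N.~C. Wormald. Largest 4-connected components of
3-connected planar triangulations. \emph{Random Structures Algorithms} 7 (1995).

\bibitem[Bouttier et~al.(2004)]{bdg}
J.~Bouttier, P.~Di~Francesco and E.~Guitter. Planar maps as labeled mobiles.
\emph{Electron. J. Combin.} 11 (2004).

\bibitem[Bouttier and Guitter(2014)]{bg}
J.~Bouttier and E.~Guitter. On irreducible maps and slices. \emph{Combin. Probab.
Comput.} 23 (2014).

\bibitem[Bouttier et~al.(2024)]{bgm}
J.~Bouttier, E.~Guitter and G.~Miermont. Enumeration of maps with tight boundaries
and the Zhukovsky transformation. arXiv:2406.13528.

\bibitem[Collet et~al.(2019)]{cdk}
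G.~Collet, M.~Drmota and L.~D. Klausner. Limit laws of planar maps with prescribed
vertex degrees. \emph{Combin. Probab. Comput.} 28 (2019). arXiv:1808.05944.

\bibitem[Drmota et~al.(2022)]{dnrr}
M.~Drmota, M.~Noy, C.~Requil\'e and J.~Ru\'e. Random cubic planar maps.
arXiv:2209.14799.

\bibitem[Fleurat and Salvy(2024)]{fs}
W.~Fleurat and Z.~Salvy. A phase transition in block-weighted random maps.
\emph{Electron. J. Probab.} 29 (2024). arXiv:2302.01723.

\bibitem[Gao and Wormald(1999)]{gw}
Z.~Gao and N.~C. Wormald. The size of the largest components in random planar maps.
\emph{SIAM J. Discrete Math.} 12 (1999).

\bibitem[Gim\'enez et~al.(2013)]{gnr}
O.~Gim\'enez, M.~Noy and J.~Ru\'e. Graph classes with given 3-connected components:
asymptotic enumeration and random graphs. \emph{Random Structures Algorithms} 42
(2013).

\bibitem[Jain and Mathur(1992)]{jm}
S.~Jain and S.~D. Mathur. World-sheet geometry and baby universes in 2D quantum
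gravity. \emph{Phys. Lett. B} 286 (1992).

\bibitem[Janson(2016)]{janson}
S.~Janson. Asymptotic normality of fringe subtrees and additive functionals in
conditioned Galton--Watson trees. \emph{Random Structures Algorithms} 48 (2016).

\bibitem[Kang et~al.(2026)]{ksw}
M.~Kang, Z.~Salvy and R.~Wdowinski. Block-weighted random graphs: planar and
beyond. arXiv:2602.23912.

\bibitem[Marzouk(2018)]{marzouk}
C.~Marzouk. Scaling limits of random bipartite planar maps with a prescribed degree
sequence. \emph{Random Structures Algorithms} 53 (2018).

\bibitem[Miermont(2006)]{miermont}
G.~Miermont. An invariance principle for random planar maps. In \emph{Fourth
Colloquium on Mathematics and Computer Science}, DMTCS Proc. AG (2006).

\bibitem[Miermont(2008)]{miermont2}
G.~Miermont. Invariance principles for spatial multitype Galton--Watson trees.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).

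\bibitem[Salvy(2024)]{salvy}
Z.~Salvy. Unified study of the phase transition for block-weighted random planar
maps. arXiv:2406.08139.

\bibitem[Stufler(2020)]{stufler}
B.~Stufler. On the maximal offspring in a subcritical branching process.
\emph{Electron. J. Probab.} 25 (2020). arXiv:1901.04603.

\bibitem[Tutte(1963)]{tutte}
W.~T. Tutte. A census of planar maps. \emph{Canad. J. Math.} 15 (1963).

\end{thebibliography}

\end{document}
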